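\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{\mathsf{ex}}
\DeclareMathOperator{\EX}{\mathsf{EX}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{A short proof of the Liu--Ning--Wang extensions of\\ Erd\H{o}s's theorem on non-Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph parameter is feasible if Kelmans operations never decrease it and it is larger on a connected graph than on any proper spanning subgraph of that graph. Liu, Ning, and Wang proved that every graph maximizing a feasible parameter among the non-Hamiltonian graphs of order $n$ and minimum degree at least $k\ge1$ has the form $K_s\vee(sK_1\cup K_{n-2s})$ with $k\le s\le\lfloor(n-1)/2\rfloor$. They proved analogous theorems for Hamilton paths and for Hamilton-connectedness.

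We give one short, self-contained proof of all three theorems, including the extremal families. By a classical argument of Chv\'atal, the degrees of a graph in the class are bounded, vertex by vertex, by those of a candidate extremal graph. A one-paragraph induction turns this bound into a strict inequality for every feasible parameter, unless the two graphs coincide. This induction replaces the two algorithms of the original proof and its whole analysis of equality.
\end{abstract}

%-----------------------------------------------------------------------
\section{Introduction}

A graph is \emph{Hamiltonian} if it has a spanning cycle, \emph{traceable} if it has a spanning path, and \emph{Hamilton-connected} if any two distinct vertices are the ends of a spanning path. By Dirac's theorem \cite{D1952}, a non-Hamiltonian graph of order $n\ge3$ has minimum degree less than $n/2$. For each smaller lower bound on the minimum degree, Erd\H{o}s found how many edges such a graph can have.

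\begin{theorem}[Erd\H{o}s \cite{E1962}]\label{thm:erdos}
Let $1\le k\le t=\lfloor(n-1)/2\rfloor$. A non-Hamiltonian graph of order $n$ and minimum degree at least $k$ has at most $\max_{s\in\{k,t\}}\bigl(\binom{n-s}{2}+s^2\bigr)$ edges.
\end{theorem}

F\"uredi, Kostochka, and Luo \cite{FKL2018} extended this bound from edges to cliques. Li and Ning \cite{LN2016} asked for its spectral analogues and proved them when $n$ is at least quadratic in $k$; see also Nikiforov \cite{N2016}. Liu, Ning, and Wang \cite{LNW2026} then settled all orders at once, for a class of parameters that Ai, Lei, Ning, and Shi \cite{ALNS2025} had introduced on connected graphs.

To define this class, let $x,y$ be distinct vertices of a graph $G$. The \emph{Kelmans operation} \cite{K1981} produces a graph $G[x\to y]$ by replacing the edge $xw$ with $yw$ for every $w\in N_G(x)\setminus(N_G(y)\cup\{y\})$. Each replacement lowers the degree of $x$ by one, raises that of $y$ by one, and changes no other degree.

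\begin{definition}[Liu, Ning, and Wang \cite{LNW2026}]\label{def:feasible}
A real-valued isomorphism invariant $\cP$ of graphs is \emph{feasible} if
\begin{enumerate}[label=(P\arabic*)]
\item $\cP(G)<\cP(J)$ whenever $G$ is a proper spanning subgraph of a connected graph $J$;
\item $\cP(G)\le\cP(G[x\to y])$ for all graphs $G$ and all distinct $x,y\in V(G)$.
\end{enumerate}
\end{definition}

Our graphs are finite and simple. We write $e(G)$ for the number of edges, $d_G(v)$ for the degree of $v$, and $\delta(G)$ for the minimum degree; $\cup$ and $\vee$ stand for disjoint union and join. Given a property $\cH$, consider the graphs of order $n$ with $\delta\ge k$ that lack $\cH$. As in \cite{LNW2026}, the largest value of $\cP$ on them is $\ex_{\cP}(n,\cH;\delta\ge k)$, and those attaining it, up to isomorphism, form the family $\EX_{\cP}(n,\cH;\delta\ge k)$.

We index the three Hamiltonian properties by $\ell\in\{-1,0,1\}$: the properties $\cH_{-1}$, $\cH_0$, and $\cH_1$ are those of being traceable, Hamiltonian, and Hamilton-connected, respectively. With $n$ and $\ell$ fixed, put
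\[
J_s=K_{s+\ell}\vee(sK_1\cup K_{n-2s-\ell}).
\]
The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}[Liu, Ning, and Wang \cite{LNW2026}]\label{thm:main}
Let $\ell\in\{-1,0,1\}$, $k\ge\max\{1,\ell+1\}$, and $n\ge2k+1-\ell$, and let $I$ be the set of integers $s$ with $k-\ell\le s\le(n-1-\ell)/2$. For every feasible parameter $\cP$,
\begin{equation}\label{eq:value}
\ex_{\cP}(n,\cH_\ell;\delta\ge k)=\max_{s\in I}\cP(J_s)
\end{equation}
and
\begin{equation}\label{eq:family}
\EX_{\cP}(n,\cH_\ell;\delta\ge k)=\bigl\{J_s: s\in I,\ \cP(J_s)=\ex_{\cP}(n,\cH_\ell;\delta\ge k)\bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
The three values of $\ell$ give exactly the three main statements of \cite{LNW2026}:
\begin{center}\small
\begin{tabular}{rllll}
$\ell$ & In \cite{LNW2026} & Hypotheses & $J_s$ & Range of $s$\\ \hline
$0$ & Theorem 1.4(i) & $k\ge1$, $n\ge2k+1$ & $K_s\vee(sK_1\cup K_{n-2s})$ & $[k,\lfloor(n-1)/2\rfloor]$\\
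$-1$ & Theorem 1.4(ii) & $k\ge1$, $n\ge2k+2$ & $K_{s-1}\vee(sK_1\cup K_{n-2s+1})$ & $[k+1,\lfloor n/2\rfloor]$\\
$1$ & Theorem 1.5 & $k\ge2$, $n\ge2k$ & $K_{s+1}\vee(sK_1\cup K_{n-2s-1})$ & $[k-1,\lfloor n/2\rfloor-1]$
\end{tabular}
\end{center}
\end{remark}

The proof in \cite{LNW2026} starts from a set $S$ of low-degree vertices, supplied by P\'osa's theorem \cite{P1962} or a variant of it. One algorithm makes $S$ independent, and a second gathers the neighbors of $S$ in a small set. The extremal graphs are then recovered by tracing equality through both algorithms, counting edges, and computing a closure in three stages. Shen and Zhang \cite{SZ2026} have extended the cycle and path results to 2-connected graphs without long cycles and connected graphs without long paths; their compression has the same two steps. Hu \cite{Hu2026} has proved bipartite analogues. There $S$ is independent from the start, so only the second step is needed, but the extremal graphs again call for a separate argument.

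Our proof keeps a bound on \emph{every} degree, as in Chv\'atal's theorem \cite{C1972}, rather than on the degrees in $S$ alone. Its core is Lemma~\ref{lem:key}: if $G\ne J_s$ and no vertex has larger degree in $G$ than in $J_s$, then $\cP(G)<\cP(J_s)$. The Kelmans move in that lemma is the one in the second algorithm of \cite{LNW2026}, and we measure progress by counting misplaced edges, as Hu does in \cite[Lemma~2.3]{Hu2026}. We add two observations. First, the same move also removes edges inside $S$, so there is no need to make $S$ independent beforehand. Second, the move preserves all the degree bounds and makes one of them strict, so it never produces $J_s$. The strict inequality therefore passes through the induction, and no case of equality is left to examine.

Section~\ref{sec:applications} records some consequences of Theorem~\ref{thm:main}. Section~\ref{sec:proofs} contains the proof, which assumes no result from the literature.

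%-----------------------------------------------------------------------
\section{Applications}\label{sec:applications}

Nothing in this section is used later. The parameter $e$ is feasible, because Kelmans operations preserve it. For $\ell=0$, the function $e(J_s)=\binom{n-s}{2}+s^2$ is convex in $s$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:erdos}. The adjacency and signless Laplacian spectral radii are also feasible \cite[Lemma~2.1]{LNW2026}, and this is how Liu, Ning, and Wang answer the questions of Li and Ning on their maxima.

Following \cite{ALNS2025,LNW2026}, call a parameter \emph{weakly feasible} if it satisfies Definition~\ref{def:feasible} with $\le$ in place of $<$ in (P1). An example is the number of cliques of a fixed order \cite[Lemma~2.2]{LNW2026}. The next statement, whose cases $\ell\in\{-1,0\}$ are \cite[Theorem~2.3]{LNW2026}, follows from Theorem~\ref{thm:main} by perturbation.

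\begin{corollary}
Let $\ell,k,n,I$ be as in Theorem~\ref{thm:main}. Then \eqref{eq:value} holds for every weakly feasible parameter $\cP$.
\end{corollary}

\begin{proof}
For each $\varepsilon>0$, the parameter $\cP+\varepsilon e$ is feasible and hence satisfies \eqref{eq:value}. Both sides are maxima over finitely many graphs, so we may let $\varepsilon\to0$.
\end{proof}

%-----------------------------------------------------------------------
\section{Proof of the main theorem}\label{sec:proofs}

Fix $\ell,k,n,I$ as in Theorem~\ref{thm:main}. Then $n\ge3$, the set $I$ is nonempty, and the numbers $s$, $s+\ell$, and $n-2s-\ell$ are positive for $s\in I$. A copy $J$ of $J_s$ on an $n$-set $V$ is specified by disjoint sets $S,B\subseteq V$ with $|S|=s$ and $|B|=s+\ell$: the set $V\setminus S$ is a clique, and each vertex of $S$ has neighborhood $B$. Thus $J$ is connected, and
\begin{equation}\label{eq:degrees}
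d_J(w)=
\begin{cases}
s+\ell & \text{if } w\in S,\\
n-1 & \text{if } w\in B,\\
n-1-s & \text{otherwise.}
\end{cases}
\end{equation}
For a graph $G$ on $V$, we write $G\preceq J$ if $d_G(w)\le d_J(w)$ for all $w\in V$.

The first two lemmas are classical. We include their standard proofs so that the whole argument can be checked here.

\begin{lemma}[Ore \cite{O1960}; Bondy and Chv\'atal \cite{BC1976}]\label{lem:ore}
Let $uv$ be a nonedge of a graph $G$ of order $n$ with $d_G(u)+d_G(v)\ge n+\ell$. If $G+uv$ has $\cH_\ell$, then so does $G$.
\end{lemma}

\begin{proof}
Let $\ell=0$. We may assume that a Hamilton cycle of $G+uv$ uses $uv$, so $G$ has a Hamilton path $x_1\cdots x_n$ from $u$ to $v$. The subsets $\{i:ux_{i+1}\in E(G)\}$ and $\{i:vx_i\in E(G)\}$ of $\{1,\dots,n-1\}$ have total size at least $n$, so they share an index $i$. Then $x_1\cdots x_ix_nx_{n-1}\cdots x_{i+1}x_1$ is a Hamilton cycle of $G$.

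For $\ell=-1$, add a new vertex adjacent to all of $V(G)$. For $\ell=1$, add a new vertex adjacent only to the two prescribed ends of the desired path. In both cases $u$ and $v$ have degree sum at least $n+1$ in a graph of order $n+1$, which becomes Hamiltonian when $uv$ is added. Apply the preceding paragraph to this graph and delete the new vertex.
\end{proof}

For $\ell=0$, the next lemma is Chv\'atal's degree-majorization theorem. The other cases go back to \cite{BC1976}; see Dawkins and Kirsch \cite[Theorem~2.1]{DK2026}, who use the same parameter $\ell$.

\begin{lemma}[Chv\'atal \cite{C1972}; Bondy and Chv\'atal \cite{BC1976}]\label{lem:chvatal}
If a graph $G$ of order $n$ with $\delta(G)\ge k$ lacks $\cH_\ell$, then there are $s\in I$ and a copy $J$ of $J_s$ on $V(G)$ such that $G\preceq J$.
\end{lemma}

\begin{proof}
Adding edges only raises degrees, so we may assume that $G$ is edge-maximal without $\cH_\ell$. Note that $G\ne K_n$. Let $v$ have largest degree among the vertices of degree less than $n-1$, and let $u$ have largest degree among the nonneighbors of $v$ (we do not count $v$ itself). Define $s$ by $d_G(u)=s+\ell$. Lemma~\ref{lem:ore} gives $d_G(u)+d_G(v)\le n+\ell-1$, and hence
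\[
k\le s+\ell=d_G(u)\le d_G(v)\le n-1-s.
\]
Thus $s\in I$, and $v$ has at least $s$ nonneighbors. Let $S$ consist of $s$ of them; each has degree at most $s+\ell$ by the choice of $u$. The vertices of degree $n-1$ lie outside $S$, and there are at most $s+\ell$ of them, since all are adjacent to $u$. As $s+\ell<n-s$, we can extend them to a set $B\subseteq V(G)\setminus S$ of size $s+\ell$. By the choice of $v$, every vertex outside $B$ has degree at most $n-1-s$. The lemma now follows from \eqref{eq:degrees}.
\end{proof}

We come to the main step. Here $G\ne J$ means that the two edge sets differ.

\begin{lemma}\label{lem:key}
Let $\cP$ be feasible, and let $J$ be a copy of $J_s$ with $s\in I$. If $G\preceq J$ and $G\ne J$, then $\cP(G)<\cP(J)$.
\end{lemma}

\begin{proof}
We use induction on $|E(G)\setminus E(J)|$. If this number is zero, apply (P1). Otherwise, take an edge of $G$ that is not in $J$. It can be written as $ux$ with $u\in S$ and $x\notin B$, where $x\in S$ is allowed. Since $d_G(u)\le|B|$, some $y\in B$ is not adjacent to $u$ in $G$. Put $G'=G[x\to y]$. Then:
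\begin{enumerate}[label=(\roman*)]
\item $G'$ has fewer edges outside $J$ than $G$ does, because $ux$ is deleted, while every new edge contains $y$ and so lies in $J$;
\item $G'\preceq J$, because only the degree of $y$ rises, and $d_J(y)=n-1$;
\item $G'\ne J$, because $d_{G'}(x)<d_G(x)\le d_J(x)$.
\end{enumerate}
By (P2) and the induction hypothesis, $\cP(G)\le\cP(G')<\cP(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal G$ be the class of graphs of order $n$ with $\delta\ge k$ that lack $\cH_\ell$.

\begin{claim}\label{clm:lower}
For every $s\in I$, we have $J_s\in\mathcal G$.
\end{claim}

By \eqref{eq:degrees}, $\delta(J_s)=s+\ell\ge k$. If $J_s$ had $\cH_\ell$, it would contain a Hamilton cycle (for $\ell=0$), a Hamilton path (for $\ell=-1$), or a Hamilton path with both ends in $B$ (for $\ell=1$, when $|B|\ge2$). Deleting $B$ from this cycle or path would leave at most $|B|-\ell=s$ paths covering the vertices of $J_s-B$. This is impossible, since $J_s-B$ has $s+1$ components.

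\begin{claim}\label{clm:upper}
For every $G\in\mathcal G$, there is $s\in I$ such that $G\cong J_s$ or $\cP(G)<\cP(J_s)$.
\end{claim}

This is Lemma~\ref{lem:key}, applied to the graph $J$ given by Lemma~\ref{lem:chvatal}.

\medskip
By Claims~\ref{clm:lower} and~\ref{clm:upper}, the graphs $J_s$ with $s\in I$ all belong to $\mathcal G$, and every graph maximizing $\cP$ on $\mathcal G$ is one of them. This proves both \eqref{eq:value} and \eqref{eq:family}.
\end{proof}

\end{document}
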